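\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\def\e{\mathbf{e}}

\title{Extendability Of Abelian-Square-Free Words Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study abelian-square-free words over a fixed alphabet of $k\ge42$ letters and show that they do not have the transition property: some word extends infinitely in both directions but cannot be followed, at any distance, by a certain two-letter word. Moreover, it is undecidable whether a given word is infinitely extendable and whether two given words can be joined, and some extendable word has no computable extension. Thus three problems of Restivo and Salemi, which have algorithmic solutions for cube-free words, have none for abelian squares. The central part of the paper constructs words whose continuations are forced, letter by letter, to spell paths in a prescribed finite graph.
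\end{abstract}

\section{Introduction}

An \emph{abelian square} is a nonempty word whose second half is a permutation of its first half; the word \texttt{intestines} is an example. Erd\H{o}s \cite{Erd61} asked whether an infinite word over a finite alphabet can avoid such factors. Evdokimov \cite{Evd68} found one over 25 letters, Pleasants \cite{Ple70} over five, and Ker\"anen \cite{Ker92} over four, which is optimal. Carpi \cite{Car98} showed that already over four letters the abelian-square-free words are exponentially many. See \cite{FiPu22} for a survey.

Once a repetition is known to be avoidable, one wants to know which finite words belong to infinite ones and how they fit together. Restivo and Salemi \cite{ReSa85} put this in the form of five problems. For a language $\mathcal L$ defined by forbidding a repetition, they read as follows.\\
\emph{Problem 1.} Decide whether a word of $\mathcal L$ extends infinitely to the right, to the left, or to both sides.\\
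\emph{Problem 2.} Construct an infinite extension of a right-extendable word.\\
\emph{Problem 3.} For each $n$, find a word whose longest right extension adds exactly $n$ letters.\\
\emph{Problem 4.} Given $u$ and $v$, decide whether $uwv\in\mathcal L$ for some \emph{transition word} $w$.\\
\emph{Problem 5.} Find a transition word when there is one.

For ordinary powers the known answers are positive. Currie and Shelton \cite{Cur95,CuSh03} proved that for integer exponents a search of computable depth decides right extendability. Petrova and Shur \cite{PeSh18} proved that cube-free words have the \emph{transition property}: each right-extendable word can be joined to each left-extendable word. From this they derived solutions to Problems 2, 4, and 5. Rukavicka \cite{Ruk20,Ruk23} obtained such properties for many other exponents and alphabets, and Shur \cite{Shu09} conjectured a version for two-sided extendable words in all power-free languages.

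These results rest on the fact that overlapping periodic factors constrain each other, so the past cannot dictate the future for long. Abelian squares obey no such constraint. Words that cannot be extended by a single letter were studied by Evdokimov and Kitaev \cite{EvKi04}, and Ker\"anen \cite{Ker09} investigated non-extendable words over four letters by computer. We know of no earlier decision procedure for Problem 1 or 4 in this setting, and of no counterexample to the transition property. We prove that, over large alphabets, the property fails and no procedure exists.

\begin{theorem}\label{t:trans}
Let $k\ge42$ and let $a,b$ be distinct letters of a $k$-letter alphabet. There is a two-sided extendable abelian-square-free word $u$ such that $uwab$ contains an abelian square for every word $w$.
\end{theorem}

\begin{theorem}\label{t:undec}
Fix $k\ge42$. For $k$-ary abelian-square-free words,
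\begin{itemize}
\item[(a)] right, left, and two-sided extendability are undecidable;
\item[(b)] the existence of a transition word from $u$ to $v$ is undecidable, even for a fixed word $v$ of length two;
\item[(c)] some right-extendable word has no computable infinite right context.
\end{itemize}
\end{theorem}

Both results follow from a realization theorem (Theorem~\ref{t:real}), stated in Section~2 and proved in Section~3. Section~4 returns to the five problems.

Two remarks are in order. First, the forbidden repetition and the alphabet in Theorem~\ref{t:undec} are fixed. The only input is a finite word, and the computation is carried out by the constraint of Erd\H{o}s itself. Second, two of our starting points are old. Abelian squares are viewed as arithmetic progressions on a lattice path, as in \cite{Dek79}, and each unwanted letter is blocked by its own incomplete square, as in \cite{EvKi04}. What is new is an arrangement of such blocks that renews itself forever.

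\section{Preliminaries}

\subsection{Notation and Definitions}

We work over a $k$-letter alphabet. The factor of $w$ occupying positions $i$ through $j$ is $w[i..j]$, and $\overleftarrow{w}$ is the reversal of $w$. The \emph{Parikh vector} $P(w)\in\mathbb Z^k$ counts the letters of $w$; for a letter $a$ we write $\e_a=P(a)$. An abelian square is a nonempty word $xy$ with $P(x)=P(y)$. A word with no such factor is \emph{abelian-square-free}, or ASF.

A finite or infinite word $w$ is a \emph{right context} of $u$ if $uw$ is ASF, and $u$ is \emph{right extendable} if it has an infinite right context. Left extendability is symmetric. A word is \emph{two-sided extendable} if it is a factor of a bi-infinite ASF word.

We use Ker\"anen's theorem \cite{Ker92}: there is an infinite ASF word over four letters which is a fixed point of a uniform morphism whose images contain all four letters. This word is computable and uniformly recurrent. Hence all its factors occur in some bi-infinite ASF word $\mathbf Y$ over four letters.

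\subsection{Mirrors and systems}

The \emph{points} of a word are the Parikh vectors of its prefixes.

\begin{observation}
A word contains an abelian square iff it has points $Q_1\ne Q_3$ and $Q_2$ with $Q_1+Q_3=2Q_2$.
\end{observation}

A \emph{defect} is a vector $v=\e_a-\e_b$ with $a\ne b$; we call $a$ and $b$ the letters of $v$. One linear equation with a defect constrains a continuation of any length.

\begin{observation}\label{o:mirror}
Let $w$ have a point $C$ and a factor $\overleftarrow{Z}$ ending at a point $A'$, and let
$$P(w)+A'=2C+\e_a-\e_b .$$
If $Z[i]=a$, then $w\,Z[1..i{-}1]\,b$ contains an abelian square.
\end{observation}

Indeed, the points $A'-P(Z[1..i])$ and $P(w\,Z[1..i{-}1]\,b)$ have the sum $2C$. We call this configuration a \emph{mirror} with \emph{target} $Z$, \emph{copy} $\overleftarrow{Z}$, \emph{center} $C$, and defect $\e_a-\e_b$. If $Z$ is the target of mirrors with all defects, then every continuation of $w$ must spell $Z$.

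A \emph{system} is a finite directed graph, with loops allowed, in which every vertex has an outgoing arc. The vertices are called \emph{states}, and each has a \emph{color} in $\{0,\ldots,12\}$. A system also has a set of \emph{tests}, which are non-constant triples of states. For a path $q_1q_2\cdots$, let $S_t\in\mathbb Z^{13}$ count the colors of $q_1,\ldots,q_{t-1}$. The path is \emph{illegal} if there are times $t_1,t_2,t_3$, not all equal, such that
\begin{equation}\label{e:illegal}
S_{t_1}+S_{t_3}=2S_{t_2}\quad\text{and}\quad (q_{t_1},q_{t_2},q_{t_3})\text{ is a test or is constant.}
\end{equation}
The equation says that $t_2$ is halfway between $t_1$ and $t_3$ and that the two segments carry the same colors with the same multiplicities. An infinite path is legal if its finite subpaths are.

\begin{theorem}\label{t:real}
Let $k\ge42$ and let $h$ be a state of a system. One can assign $k$-ary words $W(q)$ to the states and $J(q,q')$ to the arcs, and choose distinct letters $\sharp,\flat$, so that the following holds. For every nonempty path $\pi=q_1\cdots q_n$, put
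$$W(\pi)=W(q_1)J(q_1,q_2)W(q_2)\cdots W(q_n).$$
\begin{itemize}
\item[(a)] $W(\pi)$ is ASF iff $\pi$ is legal.
\item[(b)] Every finite ASF word beginning with $W(\pi)$ is a prefix of $W(\pi')$ for some path $\pi'$ extending $\pi$. The words of the arcs leaving one state are not prefixes of each other.
\item[(c)] The word $\sharp\flat$ occurs in $W(h)$, and in $W(\pi)$ it occurs only inside the factors $W(q_t)$ with $q_t=h$.
\end{itemize}
\end{theorem}

\section{Proof of the Main Theorems}

The proof has two stages. In Section~\ref{ss:red} we simulate machines by systems and deduce Theorems~\ref{t:trans} and~\ref{t:undec} from Theorem~\ref{t:real}. In Sections~\ref{ss:layout}--\ref{ss:check} we prove Theorem~\ref{t:real}.

\subsection{Reduction to Theorem~\ref{t:real}}\label{ss:red}

A \emph{sweeping machine} is a nondeterministic Turing machine whose head runs over the whole tape alternately in the two directions, rewriting the cells. At the end of each sweep it appends a blank cell and turns. Some control states are halting, and in the others a move is always available. Sweeping machines simulate ordinary Turing machines in the usual way, by marking the simulated head on the tape.

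Fix such a machine. The paths of its system consist of blocks of three states, called \emph{cells} and \emph{turns}. All three states of a block record the data of the block, the control state, and the number of the current sweep modulo~3.

A cell has the colors $0,y,0$, where $y\in\{1,\ldots,4\}$ is its \emph{filler}. It \emph{reads} and \emph{writes} a triple consisting of its filler, a tape symbol, and a flag. The triple read is guessed. The symbol written and the next control state follow a move of the machine, and the flag written is raised iff the cell is the first of its sweep. After a cell that reads a raised flag comes one more cell, which reads nothing, has an arbitrary filler, and writes a blank. Then comes a turn, with the colors $z,0,z$ for an arbitrary $z\in\{5,\ldots,12\}$, and the next sweep begins.

Sweep 0 consists of special cells which read nothing and write arbitrary triples. Each of them may be followed by another such cell or by a turn with the initial control state. A block that ends in a halting control state leads only to an extra state $h$, which has color 0 and a loop.

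The tests are the triples $(q,f,q')$ such that, for some $i$ modulo 3,
\begin{itemize}
\item $q$ is the last state of a cell of sweep $i$, and $f$ is the middle state of a turn after sweep $i$;
\item $q'$ is the first state of a cell of sweep $i+1$, and this cell reads a triple different from the one written by the cell of $q$.
\end{itemize}

For a nonempty input $x$, let the path $\pi_x$ consist of a sweep 0 that writes $x$, followed by a turn with $z=5$. Only its first cell raises the flag, and its fillers form a prefix of Ker\"anen's word. This path is computable from $x$.

\begin{lemma}\label{l:machine}
Every legal path extending $\pi_x$ follows a computation on $x$. Conversely, for every computation on $x$ the path $\pi_x$ extends to a legal path that is infinite to the left and follows this computation, either forever or up to the first visit to $h$.
\end{lemma}

\begin{proof}
Consider a sweep of $n$ cells in a legal path extending $\pi_x$. We show by induction on $j\le n$ that the $j$th cell after the next turn reads what the $j$th cell before this turn wrote. Take the last state of the earlier cell, the middle state of the turn, and the first state of the later cell. All three have color 0, and by induction the fillers between them mirror each other. So the equation in \eqref{e:illegal} holds, and a wrong guess would make these states a test. In particular, the raised flag is read exactly when $j=n$. This proves the first claim.

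For the converse, assign fillers to the positions of the tape according to $\mathbf Y$, in agreement with $\pi_x$. Extend sweep 0 infinitely to the left along $\mathbf Y$. Then the fillers of every sweep form an ASF word. Choose the turn colors $z_1z_2\cdots$ alternately from $\{5,\ldots,8\}$ and $\{9,\ldots,12\}$ so that both subsequences are ASF. Projecting to one of these two sets, we see that $z_1z_2\cdots$ has no factor $UV$ or $Uz_iV$ with $P(U)=P(V)$ and $U$ nonempty. (In the second case use the set not containing $z_i$.)

Suppose that \eqref{e:illegal} holds with three equal states. If they belong to turns, or to cells in different sweeps, the turn colors give a factor $UV$ of the excluded kind. Otherwise they lie in one sweep, and its fillers contain an abelian square.

Suppose that \eqref{e:illegal} holds with a test $(q,f,q')$. The turn colors give a factor $Uz_iV$ with $P(U)=P(V)$, so $U$ and $V$ are empty. Thus $q$ and $q'$ lie in the two sweeps adjacent to the turn of $f$. The sweep numbers modulo 3 show that $q$ is in the earlier one. Being equidistant from $f$, the two cells correspond to the same tape position, so the later cell reads what the earlier one wrote. This contradicts the definition of a test.
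\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:trans} and~\ref{t:undec}]
Apply Theorem~\ref{t:real} to the system of a fixed machine and put $u_x=W(\pi_x)$. The words $W(q)$ and $J(q,q')$ are a fixed finite set of data, so $u_x$ is computable from $x$.

By Theorem~\ref{t:real}(a),(b), an infinite right context of $u_x$ spells an infinite legal path, which can be computed from the context. This path avoids $h$, since $hhh$ is illegal. So it follows an infinite computation on $x$. Conversely, by Lemma~\ref{l:machine}, an infinite computation makes $u_x$ two-sided extendable.

Next, suppose that $u_xw\sharp\flat$ is ASF. By Theorem~\ref{t:real}(b),(c), it is a prefix of the word of a path that reaches $h$, and it contains the word of the part preceding $h$. This part is legal, so the machine has a halting computation on $x$. Conversely, a halting computation gives such a word $w$.

Take a deterministic machine with an undecidable halting problem. Then $u_x$ is right extendable, or two-sided extendable, iff the machine does not halt on $x$. A transition from $u_x$ to $\sharp\flat$ exists iff it halts. Together with reversal, this proves Theorem~\ref{t:undec}(a),(b). An input on which the machine does not halt gives Theorem~\ref{t:trans}, after renaming the letters.

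Finally, take a machine that guesses, bit by bit, a set separating two recursively inseparable enumerable sets, and halts when it discovers an error. It has infinite computations but no computable one. This proves Theorem~\ref{t:undec}(c).
\end{proof}

\subsection{The layout}\label{ss:layout}

The words of Theorem~\ref{t:real} will consist of one long word $X$ and its reversal, repeated many times and separated by shorter \emph{junctions}. Each occurrence of $X$ or $\overleftarrow X$ is forced by mirrors whose copies are earlier occurrences and whose centers lie in junctions. Each junction is forced by mirrors whose copies and centers are built into $X$. In this subsection we write down the equations for these mirrors and show that they imply no other progressions.

We may assume that every state has at most two outgoing and two incoming arcs. Indeed, route the outgoing arcs of each state through one binary tree and its incoming arcs through another, with all leaves of all trees at the same depth. Give the new states color 0 and no tests. Every old arc contributes the same extra colors, and every new state is at a fixed distance from the old state that owns its tree. So the legality of paths between old states is unchanged.

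\paragraph{Letters.} We set aside 27 letters as \emph{markers}:
\begin{itemize}
\item sets $M_0,M_1,M_2$, each of two \emph{entry} letters and two \emph{exit} letters;
\item sets $\Gamma,\Gamma'$ of four letters each, and a set $\Delta$ of three letters;
\item two \emph{neutral} letters, and the letters $\sharp,\flat$.
\end{itemize}
The remaining letters, of which there are at least 15, are \emph{dense}.

\paragraph{Sites.} A \emph{class} consists of an orientation $\pm1$, a parity vector in $\{0,1\}^k$, and one of the sets $M_j$. Number the $N=3\cdot2^{k+1}$ classes from 0 so that their orientations alternate. An integer $i$ has the class numbered $\lfloor i/2\rfloor\bmod N$. Put $R=2Nk^2$.

Each state has $3R$ \emph{sites}, with indices $0,\ldots,3R-1$ read modulo $3R$. A site $s$ has the class of its index. It carries the word $X$ if its orientation $\omega_s$ is $+1$, and $\overleftarrow X$ otherwise. Consecutive sites of a state are joined by a junction, and all this together is the word $W(q)$. For every arc $(q,q')$, a junction $J(q,q')$ joins the last site of $q$ to the first site of $q'$. A \emph{route} is a sequence of sites joined by junctions.

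The junctions leaving a site begin with different exit letters of its set $M_j$. Those entering it end with different entry letters of this set.

\paragraph{Nodes and positions.} Finitely many \emph{nodes} cut $X$ and the junctions into \emph{links}. The ends of $X$ are nodes. Each node of a site or of the junction following it has a \emph{position} in $\mathbb Z^k$, measured within its state. Each state has a \emph{shift} $\sigma(q)$, an even vector. Up to a common translation, the node of $q_t$ with position $x$ is the point $\sigma(q_1)+\cdots+\sigma(q_{t-1})+x$ of $W(\pi)$. When an equation concerns a route crossing from $q$ to the next state, $\sigma(q)$ is added to the later positions. We do not write such terms.

Let $d=P(X)$. A node of $X$ with Parikh offset $x$ has, in the site $s$, the position $p_s+\omega_sx$. Here $p_s$ is a parameter, congruent modulo 2 to the parity vector of $s$.

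\paragraph{Site mirrors.} For every index $i$ and defect $v$, fix an odd number $m(i,v)\le R$ such that the class of $i-m(i,v)$ has
\begin{itemize}
\item the orientation opposite to that of $i$;
\item a parity vector differing from that of $i$ by $v$ modulo 2;
\item a set $M_j$ containing neither letter of $v$.
\end{itemize}
Any $2N$ consecutive integers include an even and an odd member of each class. So these numbers exist, and we choose them different for different $v$.

For every route with $m(i,v)$ junctions from a site $s'$ to a site $s$ of index $i$, put in its middle junction a node with the integer position
\begin{equation}\label{e:site}
(p_s+p_{s'}-v)/2 .
\end{equation}
It is the center of a mirror with defect $v$, target at $s$, and copy at $s'$. Different site mirrors have different pairs $\{s,s'\}$.

\paragraph{Other nodes of junctions.} For every test, put nodes $\theta_1,\theta_2,\theta_3$ in the junctions following site 0 of its three states. The positions $\theta_2,\theta_3$ are parameters, and $\theta_1=2\theta_2-\theta_3$. Put also one \emph{dummy} node in every junction; its position is a parameter.

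The ends of a junction and the nodes placed in it so far are its \emph{anchors}. Their order will be fixed in Section~\ref{ss:words}. Between every two consecutive anchors put a \emph{free} node, whose position is again a parameter. So every link of a junction has a free end and an anchor end, and no such link touches two sites.

\paragraph{Link mirrors.} Let $\kappa$ be a link of a junction following a site of index $t$. Let $\eta$ be its free end and $y$ its anchor end. Choose an orientation $\omega$; if $y$ is an end of a site $s$, take $\omega=-\omega_s$. Choose $m\in\{1,\ldots,12\}$ so that the indices $t-m$ and $t-2m-1$ both have orientation $\omega$, and neither is the index of a site whose parameter occurs in $y$. This is possible. Orientations follow the pattern $+,+,-,-$, so the first condition holds for some residue of $m$ modulo 4. The second excludes at most two values of $m$.

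For every route leading to this junction through a site $s'$ of index $t-2m-1$ and a site $s''$ of index $t-m$, and for every defect $v$, we make a mirror $\rho$ with target $\kappa$. (Only the last $2m+2$ sites of the route are considered.) It adds to $X$ a node with offset $c_\rho$, a new parameter, and two nodes with offsets
\begin{equation}\label{e:link}
x_\rho(y')=2c_\rho+\omega(2p_{s''}-p_{s'}-y'+v),\qquad y'\in\{\eta,y\}.
\end{equation}
Between these two nodes, $X$ contains $\overleftarrow\kappa$ if $\omega=1$ and $\kappa$ otherwise. By \eqref{e:link}, this factor in $s'$ is the copy of a mirror with defect $v$ whose center is the node $c_\rho$ in $s''$.

There are two exceptions. Call two links \emph{siblings} if they are the first links of two junctions leaving one site, or the last links of two junctions entering one site.
\begin{itemize}
\item If $\kappa$ begins with the exit letter $a$ and its sibling with $a'$, we omit the defect $\e_a-\e_{a'}$.
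\item If $\kappa$ ends with the entry letter $b$ and its sibling with $b'$, we omit the defect $\e_{b'}-\e_b$.
\end{itemize}

\paragraph{Markers at nodes.} The two letters adjacent to a node are always distinct markers. At the center of a site mirror they are letters of $\Gamma$, and at the node $c_\rho$ they are letters of $\Gamma'$. At both ends of the copy of a link mirror, the outer letter belongs to $\Delta$. In these three cases we avoid the letters of the mirror's defect. At the dummy node following site 0 of $h$, the two letters are $\sharp\flat$. All letters adjacent to nodes and not yet specified are neutral. Thus, for any mirror with defect $v$:
\begin{itemize}
\item[(M1)] A marker adjacent to the center is not a letter of $v$, and is not adjacent to any end of the target or of the copy.
\item[(M2)] The outer marker at an end of the copy is not a letter of $v$, and differs from the outer marker at the corresponding end of the target.
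\end{itemize}
For site mirrors, (M2) holds because one of the two markers is an entry letter and the other is an exit letter.

The \emph{form} of a node is its position as a linear form in the parameters, with shifts and defects ignored. Nodes of a target and of its copy \emph{correspond} if the reversal matches them.

\begin{lemma}\label{l:forms}
Let the forms of nodes $n_1,n_2,n_3$ satisfy $F_1+F_3=2F_2$. Then, up to exchanging $n_1$ and $n_3$, one of the following holds:
\begin{itemize}
\item[(i)] $n_1=n_2=n_3$;
\item[(ii)] they are the nodes $\theta_1,\theta_2,\theta_3$ of a test;
\item[(iii)] $n_2$ is the center of a mirror, and $n_1,n_3$ are corresponding nodes of its copy and target.
\end{itemize}
\end{lemma}

\begin{proof}
Call the ends of sites and the nodes of junctions \emph{outer}. Their forms are distinct and contain no $c_\rho$. In each of them the coefficients of the parameters $p_s$ are nonnegative, with sum at most 1.

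Suppose first that all three nodes are outer. The parameter of a free or dummy node occurs in no other outer node, so its presence gives (i). The parameters $\theta_2,\theta_3$ of a test have coefficients $(2,-1)$, $(1,0)$, $(0,1)$ in its three nodes and $(0,0)$ elsewhere, so their presence gives (i) or (ii).

Otherwise the nodes are ends of sites and centers \eqref{e:site}, and $F_1,F_3$ contain only those $p_s$ that occur in $F_2$. If $n_2$ is an end of a site, the coefficient of $d$ gives (i). If $n_2$ is the center for $\{s,s'\}$, then either (i) holds, or $n_1,n_3$ are ends of $s$ and $s'$. These ends correspond, because $d$ must cancel.

Now suppose that some $c_\rho$ occurs. Its coefficient is $\omega_s$ at the node $c_\rho$ of a site $s$, and $2\omega_s$ at the nodes \eqref{e:link}. Up to symmetry, its coefficients in $F_1,F_2,F_3$ are $(g,g,g)$, $(g,0,-g)$, or $\pm(2,1,0)$. A node with coefficient 0 is outer, since another parameter $c_{\rho'}$ could not cancel. Let $s_j$ be the site of $n_j$ when $n_j$ is not outer, and let $\eta,y,\omega,s',s''$ be the data of $\rho$.

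\smallskip\noindent\emph{Case $(g,g,g)$.} The coefficient of $\eta$ shows that the three nodes come from the same node of $X$. Then $p_{s_1}+p_{s_3}=2p_{s_2}$, which gives (i).

\smallskip\noindent\emph{Case $(g,0,-g)$.} The sites $s_1,s_3$ have opposite orientations, and $p_{s_1}+p_{s_3}+\mu(\eta-y)=2F_2$ with $\mu\in\{0,\pm1\}$. The coefficient of $\eta$ in $2F_2$ is even, so $\mu=0$. Hence $n_1,n_3$ come from the same node of $X$, and $n_2$ is the center for $\{s_1,s_3\}$. This is (iii).

\smallskip\noindent\emph{Case $\pm(2,1,0)$.} The sites $s_1,s_2$ have a common orientation $\omega'$, and for some $y'\in\{\eta,y\}$,
$$F_3=2p_{s_2}-p_{s_1}+\omega\omega'(y'+p_{s'}-2p_{s''}).$$
Recall that $y'$ contains neither $p_{s'}$ nor $p_{s''}$. If $\omega'=-\omega$, then $s_1,s_2\ne s''$, and $p_{s''}$ has coefficient 2 in $F_3$, which is impossible. So $\omega'=\omega$. The coefficient of $p_{s''}$ must be nonnegative, so $s_2=s''$ and $F_3=y'+p_{s'}-p_{s_1}$. If $s_1\ne s'$, then $p_{s_1}$ has coefficient at least 1 in $y'$. Thus $y'$ is an end of $s_1$, a site of orientation $\omega$, contrary to the choice of $\omega$. Hence $s_1=s'$ and $F_3=y'$, which is (iii).
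\end{proof}

\subsection{Choosing the vectors and the words}\label{ss:words}

\paragraph{A schedule.} We first give the parameters real values, taking all shifts equal to $3R$ and all defects equal to 0, so that every link has positive length.

Let $\delta>0$ be small. A site $s$ of index $i$ occupies the interval $[i+\delta+\tau_s,\;i+1-\delta+\tau_s]$, where $|\tau_s|<\delta/2$. So $d=1-2\delta$, and the following junction contains all numbers within $\delta/2$ of $i+1$. Since $m(i,v)$ is odd, the center \eqref{e:site} is the integer lying in its junction plus $(\tau_s+\tau_{s'})/2$. Place the test nodes and dummy nodes also within $\delta/2$ of the integers in their junctions. For a generic choice all anchors are distinct, and we put the free nodes between them. We take all these deviations from integers to be fixed multiples of $\delta$. Then the order of the anchors, and hence the set of link mirrors, does not depend on $\delta$.

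For a link mirror $\rho$, place the center at $t-m+\gamma_\rho$, where $0<\gamma_\rho<1/2$. Its target is within $O(\delta)$ of $t+1$, so its copy is within $O(\delta)$ of $t-2m-1+2\gamma_\rho$. In $X$, the center and the copy thus have offsets close to $\gamma_\rho$ and $2\gamma_\rho$, or to $1-\gamma_\rho$ and $1-2\gamma_\rho$. Choose the $\gamma_\rho$ so that all these numbers are distinct, and then choose $\delta$ small. The centers and copies are now disjoint and interior to $X$, wherever the free nodes lie between their anchors.

Finally, perturb the schedule so that the values of the parameters and the number 1 are linearly independent over $\mathbb Q$.

\paragraph{Vectors.} Let $H$ be a large constant and let $L$ be a much larger integer. From now on, the constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ do not depend on $L$. Let $I\in\mathbb Z^k$ have the entry $L$ at the dense letters and $H$ at the markers. Each parameter is its scheduled value times $I$, rounded to an integer vector; for $p_s$ we round to the prescribed parity.

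Identify the 13 colors with 13 dense letters, and let $g$ be one more dense letter. Put
$$\sigma(q)=3R\,I+2\lfloor\lambda L\rfloor\,\e_{\mathrm{color}(q)},$$
where $\lambda>0$ is a small constant. An integer combination of shifts vanishes iff the same combination of colors does. If it does not vanish, it has norm $\Omega(L)$: look first at the coordinate $g$, and then at the color coordinates.

Every link now has a prescribed Parikh vector. For small $\lambda$, its dense entries are within 1\% of a common number $T=\Theta(L)$, which depends on the link. For large $H$, its marker entries are at least 3, and they are $O(1)$.

We make one adjustment, in the coordinates of $M_0\cup M_1\cup M_2$ only. We move each free node next to a site towards that site, so that \emph{a junction link touching a site contains exactly one letter of $M_0\cup M_1\cup M_2$}, namely its prescribed exit or entry letter. The other link at this free node only gains letters. The copies inside $X$ move by $O(\delta H)$, so the links separating them retain at least 3 of each marker.

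\begin{lemma}\label{l:gap}
Let nodes $n_1,n_2,n_3$ occur in $W(\pi)$ at points $A_1,A_2,A_3$, in the states $q_{t_1},q_{t_2},q_{t_3}$. Then either $A_1+A_3-2A_2$ has norm $\Omega(L)$, or the nodes are as in Lemma~\ref{l:forms} and the following holds. In cases (i) and (ii), $S_{t_1}+S_{t_3}=2S_{t_2}$. In case (iii), $A_1+A_3-2A_2$ is the defect of the mirror.
\end{lemma}

\begin{proof}
Let $F=F_1+F_3-2F_2$. The coordinate $g$ of $A_1+A_3-2A_2$ is $L(\varphi+j/2)+O(1)$, where $\varphi$ is the scheduled value of $F$ and $j$ is an integer. If $F\ne0$, then $\varphi$ is irrational. There are finitely many forms, so this coordinate is $\Omega(L)$ in absolute value.

If $F=0$, Lemma~\ref{l:forms} applies. Then $A_1+A_3-2A_2$ is an integer combination of shifts, plus the defect in case (iii). This combination is zero or has norm $\Omega(L)$.
\end{proof}

\paragraph{Words.} We choose a word for each link of a junction and for each link of $X$ that is not a copy. Call these the \emph{link words}. Every link of $W(\pi)$ is a direct or reversed occurrence of a link word.

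Fix two disjoint sets $B_1,B_2$ of four dense letters. For a link with the number $T$, put $n=\lfloor3T/2\rfloor$. Write an ASF word of length $n$ over $B_1$, followed by one over $B_2$. These are the $2n$ \emph{base} letters, and each is followed by a \emph{gap}.

A letter of $B_1$ has been used at most $(n+1)/2$ times, which is less than required. Put its remaining occurrences, at most $n$ of them, into different gaps of the second half. Treat $B_2$ symmetrically. For each of the other dense letters, of which there are at least seven, choose uniformly at random a set of gaps of the required size and put the letter once in each. These choices are independent for different letters and different link words. Within a gap, the letters stand in alphabetical order.

Put the prescribed markers at the two ends and a neutral marker between the halves. Put the remaining $O(1)$ markers into gaps, so that all markers of the link word are at distance $\Omega(L)$ from each other.

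For a suitable constant $\varepsilon_0>0$, call a factor of $W(\pi)$ \emph{short} if its length is at most $\varepsilon_0L$. Then:
\begin{itemize}
\item[(W1)] A short factor contains each marker at most once. If it begins or ends at a node, it contains no marker except the one adjacent to that node.
\item[(W2)] No short factor is an abelian square.
\end{itemize}
The first property holds by construction. For the second, a short abelian square contains no marker by (W1), so it lies in one half of a link. Its base letters form an abelian square unless there are none. So it lies in one gap, where all letters are distinct, a contradiction.

\subsection{Proof of Theorem~\ref{t:real}}\label{ss:check}

Two markers are adjacent only at a node. The pair $\sharp\flat$ stands only at the chosen node of $h$, because the copies in $X$ are flanked by letters of $\Delta$. This proves (c).

For (b), read a continuation of $W(\pi)$ letter by letter. At least $3R$ sites have been written, so each mirror for the next site or link, along the route actually taken, already has its copy and center in place. By Observation~\ref{o:mirror}, every letter is forced, except for the effect of the omitted defects.

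The omitted defect $\e_{b'}-\e_b$ would forbid replacing $b'$, and $b'$ does not occur in the link concerned. The omitted defect $\e_a-\e_{a'}$ allows the letter $a$ to be replaced by $a'$. But $a$ occurs in its link only as the first letter, and replacing it by $a'$ starts the sibling link. So the continuation follows a path. Junctions leaving one site begin with different letters, which completes (b).

If $\pi$ is illegal, then \eqref{e:illegal} gives three points of $W(\pi)$ in progression. They are the three nodes of the test, or three occurrences of one node. It remains to choose the random letters so that $W(\pi)$ is ASF for all legal $\pi$.

\smallskip\noindent\emph{Step 1: excluding wild triples.} Consider points $Q_1\ne Q_3$ and $Q_2$ of some $W(\pi)$ with $Q_1+Q_3=2Q_2$. Write $Q_j=A_j+\omega_jP(u_j)$. Here $u_j$ is a prefix of a link word, the sign $\omega_j$ tells whether the occurrence containing $Q_j$ is direct or reversed, and $A_j$ is the node at which the link word begins in this occurrence. The \emph{address} of $Q_j$ is the number of base letters in $u_j$. Give the three points the weights $\omega_1,-2\omega_2,\omega_3$.

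Fix a small constant $\varepsilon>0$. In each link word, mark the two ends and the addresses of those $Q_j$ that lie in its occurrences. Group the marks into clusters by joining marks at distance at most $\varepsilon L$. Call the triple \emph{wild} if some cluster contains no end and has nonzero total weight.

Let the triple be wild, and let $c$ be one of the random letters. Up to $O(1)$, the coordinate $c$ of $Q_1+Q_3-2Q_2$ is that of $A_1+A_3-2A_2$ plus a weighted count of the gaps containing $c$. The weight of a gap is the total weight of the points in its link word with larger addresses. So the two intervals of about $\varepsilon L$ gaps on either side of the cluster carry two different constant weights.

Condition on the occurrences of $c$ outside these intervals. With probability $1-e^{-\Omega(L)}$, the letter $c$ fills between a quarter and a half of their gaps. The number of its occurrences in the first interval is then hypergeometric with variance $\Theta(L)$, so it takes any given value with probability $O(L^{-1/2})$. Using seven independent letters, we see that, for given addresses and a given vector $A_1+A_3-2A_2$, the progression has probability $O(L^{-7/2})$.

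There are $O(L^3)$ choices of links and addresses. For each choice, the vector $A_1+A_3-2A_2$ must have norm $O(L)$ and lies in a fixed coset of the lattice generated by the shifts. Nonzero vectors of this lattice have norm $\Omega(L)$, so only $O(1)$ vectors are possible. None of this depends on $\pi$, and the total probability is $O(L^{-1/2})$. For large $L$ we can therefore fix the link words so that \emph{no $W(\pi)$ has a wild progression}.

\smallskip\noindent\emph{Step 2: passing to nodes.} Let $\pi$ be legal. Call two addresses \emph{close} if they differ by at most $3\varepsilon L$. A set of our points has weight zero only if it is $\{Q_1,Q_3\}$ with opposite signs, or all three points with equal signs. So a progression that is not wild has one of three types.
\begin{itemize}
\item[(T1)] Each $Q_j$ is close to an end of its link.
\item[(T2)] All three points have close addresses in equally oriented occurrences of one link word.
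\item[(T3)] $Q_1$ and $Q_3$ have close addresses in oppositely oriented occurrences of one link word, and $Q_2$ is close to an end of its link.
\end{itemize}
In (T1), and for $Q_2$ in (T3), redefine $A_j$ to be that close end. In all three types, $A_1+A_3-2A_2$ then has norm at most $K\varepsilon L$, where $K$ depends only on $k$. We take $\varepsilon$ so small that this is below the bound of Lemma~\ref{l:gap}, and that all factors of length $O(\varepsilon L)$ below are short. Thus one of the cases (i)--(iii) holds.

In case (ii) the path is illegal. In case (i), legality gives $t_1=t_2=t_3$, so $A_1=A_2=A_3$. In types (T1) and (T2) the progression is then a short abelian square, contrary to (W2). In type (T3) the two markers at this node are equal, which is also impossible.

\smallskip\noindent\emph{Step 3: mirrors.} In case (iii), $A_2$ is a center, $A_1$ and $A_3$ are corresponding nodes, and $A_1+A_3-2A_2=v$ is the defect. By symmetry, let $A_1$ belong to the copy.

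Type (T2) is impossible. It would put one marker on the same side of all three nodes. By (M1), $A_1$ and $A_3$ are then not ends of the copy and the target. So they come from one interior node of $X$, in oppositely oriented sites, and this node has equal markers on its two sides.

In type (T3), the links of $Q_1$ and $Q_3$ lie on opposite sides of $A_1$ and $A_3$ and have equal markers there. By (M2), they are not the links just outside the copy and the target. The link of $Q_3$ is not a sibling of the target either, since siblings have different markers at their common node.

So in both remaining types $Q_2=A_2+D_2$, where $\pm D_2$ is the Parikh vector of a short factor adjacent to the center, and one of the following holds.
\begin{itemize}
\item[($\alpha$)] $Q_1$ and $Q_3$ lie in the copy and the target, and $Q_1+Q_3=2A_2+v+D$, where $\pm D$ is the Parikh vector of a short factor of the target.
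\item[($\beta$)] $A_1$ and $A_3$ are corresponding ends of the copy and the target, and $Q_j=A_j+D_j$ for $j=1,3$, where $\pm D_j$ is the Parikh vector of a short factor adjacent to $A_j$. Here we put $D=D_1+D_3$.
\end{itemize}
In either case,
\begin{equation}\label{e:final}
v+D=2D_2 .
\end{equation}

Suppose that $D_2\ne0$, and consider the marker adjacent to the center on the side of $Q_2$. Its coordinate in $2D_2$ is $\pm2$. By (M1) and (W1), its coordinate is 0 in $v$ and at most 1 in absolute value in $D$. This contradicts \eqref{e:final}. Hence $D=-v$, so $D$ is nonzero and its entries sum to zero. This excludes ($\alpha$).

In ($\beta$), the two short factors are therefore nonempty, have equal length, and lie on opposite sides of their nodes. So both point outwards from the copy and the target, or both point inwards.

If they point outwards, the outer marker of the copy has a nonzero coordinate in $D$ and a zero coordinate in $v$, by (M2) and (W1). This is a contradiction.

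If they point inwards and the path runs through the target, they are reversals of each other and $D=0$, again a contradiction.

The last possibility is that the target is a link touching a site and the path runs through its sibling. For first links, beginning with $a$ and $a'$ respectively, the marker part of $D$ is $\e_{a'}-\e_a$. So $v=\e_a-\e_{a'}$. For last links, ending with $b$ and $b'$, the marker part of $D$ is $\e_b-\e_{b'}$. So $v=\e_{b'}-\e_b$. These are exactly the omitted defects.

Thus $W(\pi)$ has no progression, and Theorem~\ref{t:real} is proved. \qed

\section{The Restivo--Salemi Problems and Future Work}

For $k\ge42$, Theorem~\ref{t:undec} says that Problems 1, 2, and 4 have no algorithmic solution for ASF words. Problem 5 is solved by exhaustive search, but nothing bounds the length of this search. The same is true of the backtracking that works for ordinary powers.

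\begin{corollary}
Let $k\ge42$. No computable function of $|u|$ bounds the lengths of the right contexts of all ASF words $u$ that are not right extendable. No computable function of $|u|+|v|$ bounds the length of a shortest transition word from $u$ to $v$, when one exists.
\end{corollary}

\begin{proof}
Either bound would turn exhaustive search into a decision procedure, contrary to Theorem~\ref{t:undec}.
\end{proof}

The transition property yields an infinite cube-free word containing all two-sided extendable cube-free words \cite{PeSh18,ShSh18}. This consequence also fails for abelian squares.

\begin{corollary}
For $k\ge42$, no right-infinite $k$-ary ASF word contains all two-sided extendable $k$-ary ASF words.
\end{corollary}

\begin{proof}
An infinite ASF word containing the word $u$ of Theorem~\ref{t:trans} has only finitely many occurrences of $ab$. But after renaming its letters, $\mathbf Y$ has factors with arbitrarily many such occurrences.
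\end{proof}

We have not treated Problem 3, and the alphabets with $4\le k\le41$ remain open. The number 42 comes from a generous supply of markers and can probably be lowered, but four letters would require a different construction.

Another open direction is abelian cubes and higher powers. A mirror keeps its center fixed while the two outer points move apart, which has no counterpart for progressions of four or more terms. For the same reason that it is specific to abelian squares, the method says nothing about Shur's conjecture on ordinary powers.

\begin{thebibliography}{99}\small
\bibitem{Car98} A. Carpi. On the number of abelian square-free words on four letters. \emph{Discrete Appl. Math.} 81:155--167, 1998.
\bibitem{Cur95} J. D. Currie. On the structure and extendibility of $k$-power free words. \emph{European J. Combin.} 16:111--124, 1995.
\bibitem{CuSh03} J. D. Currie and R. O. Shelton. The set of $k$-power free words over $\Sigma$ is empty or perfect. \emph{European J. Combin.} 24:573--580, 2003.
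\bibitem{Dek79} F. M. Dekking. Strongly non-repetitive sequences and progression-free sets. \emph{J. Combin. Theory Ser. A} 27:181--185, 1979.
\bibitem{Erd61} P. Erd\H{o}s. Some unsolved problems. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 6:221--254, 1961.
\bibitem{Evd68} A. A. Evdokimov. Strongly asymmetric sequences generated by a finite number of symbols. \emph{Dokl. Akad. Nauk SSSR} 179:1268--1271, 1968.
\bibitem{EvKi04} A. Evdokimov and S. Kitaev. Crucial words and the complexity of some extremal problems for sets of prohibited words. \emph{J. Combin. Theory Ser. A} 105:273--289, 2004.
\bibitem{FiPu22} G. Fici and S. Puzynina. Abelian combinatorics on words: a survey. arXiv:2207.09937, 2022.
\bibitem{Ker92} V. Ker\"anen. Abelian squares are avoidable on 4 letters. In \emph{Proc. ICALP 1992}, LNCS 623, pages 41--52.
\bibitem{Ker09} V. Ker\"anen. A powerful abelian square-free substitution over 4 letters. \emph{Theoret. Comput. Sci.} 410:3893--3900, 2009.
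\bibitem{PeSh18} E. A. Petrova and A. M. Shur. Transition property for cube-free words. arXiv:1812.11119, 2018.
\bibitem{Ple70} P. A. B. Pleasants. Non-repetitive sequences. \emph{Proc. Cambridge Philos. Soc.} 68:267--274, 1970.
\bibitem{ReSa85} A. Restivo and S. Salemi. Some decision results on nonrepetitive words. In \emph{Combinatorial Algorithms on Words}, pages 289--295. Springer, 1985.
\bibitem{Ruk20} J. Rukavicka. Transition property for $\alpha$-power free languages with $\alpha\ge2$ and $k\ge3$ letters. arXiv:2001.02184, 2020.
\bibitem{Ruk23} J. Rukavicka. Restivo Salemi property for $\alpha$-power free languages with $\alpha\ge5$ and $k\ge3$ letters. arXiv:2312.10061, 2023.
\bibitem{ShSh18} J. Shallit and A. M. Shur. Subword complexity and power avoidance. arXiv:1801.05376, 2018.
\bibitem{Shu09} A. M. Shur. Two-sided bounds for the growth rates of power-free languages. In \emph{Proc. DLT 2009}, LNCS 5583, pages 466--477.
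\end{thebibliography}

\end{document}
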